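\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\ve{\varepsilon}

\title{\Large\bf Determination of $x$-dependent distributions of orders in
time-fractional diffusion equations from a single measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study time-fractional diffusion equations whose orders are distributed
according to a measure $\mu(x,d\alpha)$ that depends on the position $x$. They
include multi-term equations with $x$-dependent coefficients and distributed-order
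equations with $x$-dependent weights. We prove that one measurement on an
arbitrarily short time interval determines $\mu$, although the unknown depends on
one more variable than the data. In dimensions $d\ge2$, the flux is observed on an
arbitrary subboundary, the medium is known near the boundary, and the unknown
orders are at most half of the leading one. In one dimension, the last two
assumptions are removed, and the leading order is determined as well. The proofs
recover the Laplace transform of the data by analyticity in time, and then continue
it around the origin to all sheets of the logarithm.
\end{abstract}

\section{Introduction}

Transport in aquifers and other disordered media is often slower than the heat
equation predicts. It is commonly modelled by the Caputo derivative
$$
\partial_t^\alpha u(t)=\frac1{\Gamma(1-\alpha)}\int_0^t(t-\tau)^{-\alpha}u'(\tau)\,d\tau,
\qquad 0<\alpha<1.
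$$
When several trapping mechanisms coexist, derivatives of different orders are
superposed (e.g., Chechkin, Gorenflo and Sokolov \cite{CGS}). In a heterogeneous
medium the share of each mechanism varies from point to point, which leads to the
operator
$$
\mathbb D_t^\mu u(x,t)=\int_{[0,2)}\partial_t^\alpha u(x,t)\,\mu(x,d\alpha).
$$
Here $\partial_t^0u=u$, $\partial_t^1=\partial_t$, and
$\partial_t^\alpha=\partial_t^{\alpha-1}\partial_t$ for $1<\alpha<2$. An atom of
$\mu$ at $\alpha=0$ is thus a potential. The choice
$\mu=\sum_jq_j(x)\delta_{\alpha_j}$ gives the multi-term equation, and
$\mu=p(x,\alpha)\,d\alpha$ gives the distributed-order equation.

We consider two experiments, both starting from rest. In a bounded connected domain
$\Omega\subset\R^d$, $d\ge2$, with smooth boundary, we deal with
\begin{equation}\label{Pd}
\left\{\begin{aligned}
&\mathbb D_t^\mu u=\Delta u+h(t)f(x)&&\text{in }\Omega\times(0,T),\\
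&u=0&&\text{on }\partial\Omega\times(0,T),
\end{aligned}\right.
\end{equation}
where $f\in C_0^\infty(\Omega)$. In one dimension we deal with
\begin{equation}\label{P1}
\left\{\begin{aligned}
&\mathbb D_t^\mu u=\partial_x^2u&&\text{in }(0,1)\times(0,T),\\
&-\partial_xu(0,t)=h(t),\quad u(1,t)=0&&\text{for }0<t<T.
\end{aligned}\right.
\end{equation}

Our starting point is the paper of Li, Huang and Yamamoto \cite{LHY} on multi-term
equations with $x$-dependent coefficients. They treat the lower-order derivatives
as a perturbation of the leading one and prove that the solution is analytic in
time. Data on a short interval then determine the Laplace transform, which solves
an elliptic problem with a parameter $s$. Letting $s\to0$, they identify finitely
many constant orders when the coefficients are known.

In this paper we use the same passage to the elliptic problem to recover the whole
of $\mu(x,d\alpha)$. Boundary data from one experiment depend on $d$ variables,
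while $\mu$ depends on $d+1$, so the problem appears underdetermined. However, the
elliptic problem is entire in $z=\log s$, and the data can be continued around the
branch point $s=0$. Each sheet supplies another function of $d$ variables, and we
show that together they determine $\mu$.

Section \ref{s2} contains the definitions and the main results. Section \ref{s3}
treats the forward problem, and Section \ref{s4} proves the two uniqueness theorems.
Section \ref{s5} lists the questions that remain open.

\section{Weak solution and main results}\label{s2}

Let $\mathcal M$ be the space of finite real Borel measures on $[0,2)$ with the
total variation norm. A \emph{weight} is a bounded map
$x\mapsto\mu(x)\in\mathcal M$ such that $x\mapsto\mu(x,E)$ is measurable for every
Borel set $E$. Its symbol is
$$
V(x,z)=\int e^{\alpha z}\,\mu(x,d\alpha),\qquad z\in\C.
$$
The symbol is entire in $z$ and bounded on each half-plane $\Re z\le c$, uniformly
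in $x$. Moreover $V(x,z)\to\mu(x,\{0\})$ as $z\to-\infty$.

A map on $[0,1]$ is called \emph{piecewise regular} if $[0,1]$ can be divided into
finitely many intervals, called layers, inside each of which the map is H\"older
continuous with an exponent $\eta\in(\frac12,1]$. At the ends of a layer we use
one-sided limits.

\begin{defi}[Admissible weights]
For $d\ge2$, we write $\mu\in\mathcal U_d$ if $\mu=\delta_\beta+\mu'$ for some
$\beta\in(0,2)$, where $\mu'\in C^\infty(\overline\Omega;\mathcal M)$ and each
$\mu'(x)$ is supported in $[0,\beta/2]$.

We write $\mu\in\mathcal U_1$ if, for some $\beta\in(0,2)$ and some piecewise
regular $\rho$ with $\inf\rho>0$, one of the following holds.
\begin{itemize}
\item[\rm(D)] $\mu(x)=q(x)\delta_0+p(x,\alpha)\,d\alpha$ on $[0,\beta]$, where $q$
is bounded, the map $x\mapsto p(x,\cdot)\in C^1[0,\beta]$ is piecewise regular, and
$p(x,\beta)=\rho(x)$.
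\item[\rm(M)] $\mu(x)=\rho(x)\delta_\beta+\mu_1(x)+\mu_2(x)$. Here
$\mu_1:[0,1]\to\mathcal M$ is piecewise regular, is supported in $[0,\beta]$, and
satisfies $|\mu_1(x)|([\beta-t,\beta])\le Ct^\gamma$ for all $t>0$, with constants
$C>0$ and $\gamma\in(0,1]$. The term $\mu_2$ is any weight supported in
$[0,\beta']$ for some $\beta'<3\beta/4$.
\end{itemize}
\end{defi}

No sign condition is imposed on the lower-order terms. As in Kian, Soccorsi and
Yamamoto \cite{KSY}, we define solutions through the Laplace transform
$\wh u(s)=\int_0^\infty e^{-st}u(t)\,dt$. Set $X=H^2(\Omega)\cap H_0^1(\Omega)$ for
\eqref{Pd}, and $X=\{v\in H^1(0,1);\,v(1)=0\}$ for \eqref{P1}. The input
$h\in L^1(0,T)$ is extended by zero.

\begin{defi}[Weak solution]
Let $e^{-ct}u\in L^1(0,\infty;X)$ for some $c>0$. We call $u$ a weak solution if
$\wh u(s)=\wh h(s)N(s)$ for all large real $s$, where $N(s)\in X$ solves
\begin{align}
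&-\Delta N+V(x,\log s)N=f&&\text{for \eqref{Pd}},\label{Ed}\\
&-N''+V(x,\log s)N=0,\quad -N'(0)=1&&\text{for \eqref{P1}}.\label{E1}
\end{align}
\end{defi}

\begin{thm}\label{forward}
For every admissible weight there is a unique weak solution. It has the form
$u=S*h$, where $S:(0,\infty)\to X$ is analytic, $\wh S(s)=N(s)$ for large $s$, and
$\|S(t)\|_X\le C(t^{c-1}+e^{Ct})$ for some $c\in(0,1)$.
\end{thm}

We now pose the inverse problem.

\begin{prob}\label{prob}
Let $T>0$ and $h\not\equiv0$ in $(0,T)$ be fixed. Determine $\mu(x,d\alpha)$ from
the boundary values of the single solution generated by $h$.
\end{prob}

Weights that do not depend on $x$ were identified by Li, Luchko and Yamamoto
\cite{LLY} and by Rundell and Zhang \cite{RZ}. Jin and Kian \cite{JK} determined
the bounds of their support in an unknown medium. See Ashurov and Shamuratov
\cite{AS} for a recent result on multi-term equations.

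For $x$-dependent unknowns, Li, Imanuvilov and Yamamoto \cite{LIY} recovered
finitely many orders and coefficients from the Dirichlet-to-Neumann map, and
\cite{KSY} recovered a variable order $\alpha(x)$ from partial
Dirichlet-to-Neumann maps. Kian, Li, Liu and Yamamoto \cite{KLLY} encoded such a
map in one specially designed input. With ordinary data from one experiment, the
order and one coefficient of a single-term equation are determined by Cheng,
Nakagawa, Yamamoto and Yamazaki \cite{CNYY} and Rundell and Yamamoto \cite{RY} in
one dimension. Miller and Yamamoto \cite{MY} do so in any dimension, for a
potential known near the boundary. Hong, Jin and Kian \cite{HJK} recently
determined certain piecewise constant variable orders. Huang, Li and Yamamoto
\cite{HLY} proved Carleman estimates for a heat operator perturbed by known
fractional derivatives of order below $\frac12$.

In all these works the unknowns are finitely many functions of $x$, or one function
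of $\alpha$. We know of no earlier uniqueness result from one measurement for a
weight that depends on both variables. Our answers to Problem \ref{prob} are as
follows. A tilde marks the objects that belong to a second weight $\wt\mu$.

\begin{thm}[Uniqueness for $d\ge2$]\label{thmd}
Let $\Gamma\subset\partial\Omega$ be non-empty and relatively open. Let
$K\subset\Omega$ be a compact set such that $\Omega\setminus K$ is connected and
$f$ has no zeros in $K$. Suppose that $\mu,\wt\mu\in\mathcal U_d$ coincide outside
$K$. If the solutions to \eqref{Pd} satisfy $\partial_\nu u=\partial_\nu\wt u$ on
$\Gamma\times(0,T)$ for one $h\not\equiv0$, then $\mu=\wt\mu$ in $\Omega$.
\end{thm}

\begin{thm}[Uniqueness for $d=1$]\label{thm1}
Let $\mu,\wt\mu\in\mathcal U_1$, possibly of different types and with different
$\beta$ and layers. Assume that
\begin{equation}\label{gauge}
\text{either}\quad\mu(x,\{0\})=\wt\mu(x,\{0\})\ \text{a.e.},\qquad
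\text{or}\quad\rho=\wt\rho\ \text{a.e.}
\end{equation}
If the solutions to \eqref{P1} satisfy $u(0,t)=\wt u(0,t)$ in $(0,T)$ for one
$h\not\equiv0$, then $\mu(x)=\wt\mu(x)$ for almost all $x\in(0,1)$.
\end{thm}

The following special cases are immediate.

\begin{coro}
{\rm(i)} Consider $\int_0^1p(x,\alpha)\partial_t^\alpha u\,d\alpha=\partial_x^2u$
with $p\in C^2([0,1]^2)$ and $p(\cdot,1)>0$. The single trace $u(0,t)$, $0<t<T$,
determines $p$ on the square $[0,1]^2$.

{\rm(ii)} Consider $\mu=\delta_\beta+\sum_{j=2}^\ell q_j(x)\delta_{\alpha_j}$ with
distinct $\alpha_j\in[0,\beta)$ and $q_j\not\equiv0$. In the setting of either
theorem, one measurement determines $\ell$, all the orders and all the
coefficients. No arithmetic condition on the orders is needed.
\end{coro}

\begin{rem}
Condition \eqref{gauge} cannot be omitted. Let $y$ be a smooth diffeomorphism of
$[0,1]$ that equals the identity near both ends. Then $(y')^{-1/2}u(y(x),t)$ has
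the same boundary data as $u$. It solves \eqref{P1} with the admissible weight
$(y')^2\mu(y(x))+(y')^{1/2}\big((y')^{-1/2}\big)''\delta_0$.
\end{rem}

\section{Forward problem}\label{s3}

Below, $c$ and $C$ denote positive constants that may depend on the weights. They
never depend on $z$ or on points of the spatial domain.

\subsection{Unique existence and analyticity of the solution}

Put $\sigma=1$ for weights of type (D), and $\sigma=0$ otherwise. On
$\Pi=\{\Re z>4/\beta\}$ define
$$
\omega=\tfrac12(\beta z-\sigma\log z),\qquad k=e^\omega,\qquad
D_L=\{z\in\Pi;\ \Re\omega>L\}.
$$
Thus $k^2=z^{-\sigma}e^{\beta z}$. If $\sigma=0$, we use $\omega$ and $k$ on the
whole plane.

\begin{lem}\label{symbol}
{\rm(i)} The map $z\mapsto\omega$ sends $D_2$ conformally onto $\{\Re\omega>2\}$,
and $|d\omega/dz-\beta/2|\le\beta/8$ in $\Pi$. For $L>2$, $D_L$ is the region to
the right of a Lipschitz graph over the imaginary axis.

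{\rm(ii)} Let $\mu\in\mathcal U_1$ and $r(x,\omega)=V(x,z)/k^2$. There are
$\gamma\in(0,1]$ and $\eta\in(\frac12,1]$ such that, for $\Re\omega>2$ and for
$x,y$ in the same layer,
\begin{equation}\label{r}
|r(x,\omega)-\rho(x)|\le C(\Re\omega)^{-\gamma},\qquad
|r(x,\omega)-r(y,\omega)|\le C\big(|x-y|+|k|^{-1}\big)^\eta .
\end{equation}
Moreover $V$ is bounded on $[0,1]\times(\C\setminus D_L)$ for each $L$.
\end{lem}

\begin{proof}
(i) The bound on $d\omega/dz$ follows from $|z|>4/\beta$. If $\Re\omega>2$, then
$z\mapsto(2\omega+\sigma\log z)/\beta$ is a contraction of $\overline\Pi$ into
$\Pi$, so it has exactly one fixed point. This gives the conformality. The bound on
$d\omega/dz$ shows that the preimages of vertical lines are Lipschitz graphs, and
that $\Re\omega$ increases along horizontal lines.

(ii) Note that $\Re z\ge2\Re\omega/\beta$. For type (D), integration by parts gives
$$
\frac{V-q}{k^2}=p(x,\beta)-e^{-\beta z}p(x,0)
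-\int_0^\beta e^{(\alpha-\beta)z}\partial_\alpha p(x,\alpha)\,d\alpha ,
$$
which yields \eqref{r} with $\gamma=1$. For type (M), the contribution of $\mu_1$
to $r$ is H\"older continuous in each layer, uniformly in $z$. Its modulus is at
most
$$
\Re z\int_0^\infty e^{-t\Re z}|\mu_1(x)|([\beta-t,\beta])\,dt\le C(\Re z)^{-\gamma}.
$$
Decrease $\eta$, keeping $\eta>\frac12$, until $\beta'\le\beta(1-\eta/2)$. Then
$\mu_2$ contributes $O(|k|^{-\eta})$, and \eqref{r} follows. In both cases
$|V|\le C(1+|k|^2)$ in $\Pi$, which proves the last assertion.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{forward}]
Fix $\theta\in(\pi/2,\pi)$ with $\beta\theta<\pi$. Let
$\Sigma=\{|s|\ge s_0,\ |\arg s|\le\theta\}$ and $z=\log s$. If $s_0$ is large, then
$\Re k\ge c|k|$ and $|k|\ge|s|^{\beta/4}$ on $\Sigma$.

First let $d\ge2$. Let $A$ be the Dirichlet realization of $-\Delta$, and put
$Q=V-k^2$. For real $\xi$ we have $|k^2+\xi^2|\ge|k|\,|\Re k|$, and $|Q|\le C|k|$
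for $|k|\ge1$. By a Neumann series, there is $\lambda_0\ge1$ such that
\begin{equation}\label{res}
\|(A+V(\cdot,z))^{-1}\|_{L^2\to L^2}\le\frac2{|k|\,|\Re k|}
\quad\text{for all }z\in\C\text{ with }|\Re k|\ge\lambda_0 .
\end{equation}
On $\Sigma$ we obtain $\|N\|_{L^2}\le C|k|^{-2}$. The identity
$AN=(A+k^2)^{-1}Af-A(A+k^2)^{-1}QN$ then gives $\|N\|_X\le C|k|^{-1}$.

Next let $d=1$. By \eqref{r}, for $v\in X$ and $s\in\Sigma$,
$$
\Re\Big(\frac{\overline k}{|k|}\int_0^1(|v'|^2+V|v|^2)\,dx\Big)
\ge c\big(\|v'\|_{L^2}^2+|k|^2\|v\|_{L^2}^2\big)\ge c|k|\,|v(0)|^2 .
$$
By the Lax--Milgram theorem, \eqref{E1} has a unique solution, and
$\|N\|_X\le C|k|^{-1/2}$.

In both cases $N$ is holomorphic near $\Sigma$ and $\|N(s)\|_X\le C|s|^{-\beta/8}$.
Set
$$
S(t)=\frac1{2\pi i}\int_{\partial\Sigma}e^{st}N(s)\,ds,
$$
with the contour oriented upwards. The integral converges locally uniformly for
$|\arg t|<\theta-\pi/2$, so $S$ is analytic, and it satisfies the stated bound with
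$c=\beta/8$. The theorems of Fubini and Cauchy give $\wh S=N$ for $s>s_0$. Hence
$S*h$ is a weak solution. It is unique because the Laplace transform is injective.
\end{proof}

\subsection{High-frequency asymptotic behavior in one dimension}

Let $\mu\in\mathcal U_1$ and let $[a,b]$ be a layer. We denote by
$U,\varphi,\vartheta$ the solutions of $\psi''=V(x,z)\psi$ with
$$
(U,U')(1)=(0,-1),\qquad(\varphi,\varphi')(a)=(0,1),\qquad
(\vartheta,\vartheta')(a)=(1,0).
$$
They are entire in $z$. We call $\omega$ \emph{regular} if one of the two numbers
$k_+=\pm k$ satisfies $|\arg k_+|\le\pi/4$. For such $\omega$ with large real part,
put
$$
\kappa=k_+\sqrt r,\qquad\Theta(x)=\int_a^x\kappa\,dt,\qquad\ve=2\eta-1\in(0,\eta].
$$
All roots are principal.

\begin{lem}\label{wkb}
For regular $\omega$ with large real part we have $U(a)\ne0$. Uniformly in
$\Im\omega$ and in $a\le x\le(a+b)/2$,
\begin{gather*}
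-\frac{U'(a)}{U(a)}=\kappa(a)\big(1+O(|k|^{-\ve})\big),\qquad
\frac{U(x)}{U(a)}=\frac{\kappa(a)^{1/2}}{\kappa(x)^{1/2}}\,e^{-\Theta(x)}
\big(1+O(|k|^{-\ve})\big),\\
\varphi(x)=\frac{e^{\Theta(x)}-e^{-\Theta(x)}+O\big(|k|^{-\ve}|e^{\Theta(x)}|\big)}
{2\kappa(a)^{1/2}\kappa(x)^{1/2}} .
\end{gather*}
\end{lem}

\begin{proof}
By \eqref{r}, on $[a,b]$ we have $\Re\kappa\ge c|k|$, $|\kappa|\le C|k|$ and
$|\kappa(x)-\kappa(t)|\le C|k|(|x-t|+|k|^{-1})^\eta$. Let $p_+$ solve
$p_+'=\kappa^2-p_+^2$ with $p_+(a)=\kappa(a)$. For fixed $x$, the function
$w(t)=p_+(t)-\kappa(x)$ satisfies
$$
w'=-(p_++\kappa(x))w+\kappa(t)^2-\kappa(x)^2 .
$$
As long as $\Re p_+>0$, Duhamel's formula at $t=x$ gives
\begin{align*}
|p_+(x)-\kappa(x)|\le{}& C|k|(x-a+|k|^{-1})^\eta e^{-c|k|(x-a)}\\
&+C|k|^2\int_a^xe^{-c|k|(x-t)}(x-t+|k|^{-1})^\eta\,dt\le C|k|^{1-\eta}.
\end{align*}
For large $|k|$ this keeps $p_+$ bounded and $\Re p_+\ge c|k|$, so the estimate
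holds on all of $[a,b]$. The Riccati equation can be written as
$$
p_+=\kappa-\frac{p_+'}{2p_+}+\frac{(p_+-\kappa)^2}{2p_+},
$$
and the last term is $O(|k|^{-\ve})$. We integrate this identity and put
$\psi_+=p_+(a)^{-1/2}\exp\int_a^xp_+$. The same construction can be started from
$b$ with $x$ reversed. After multiplication by a constant, we obtain two solutions
with
$$
\psi_\pm=\kappa^{-1/2}e^{\pm\Theta}\big(1+O(|k|^{-\ve})\big),\qquad
\psi_\pm'=\pm p_\pm\psi_\pm,\qquad p_\pm=\kappa\big(1+O(|k|^{-\eta})\big).
$$
Their Wronskian is $\psi_+\psi_-(p_++p_-)=2+O(|k|^{-\ve})$. Since $\Re\Theta\ge0$,
the formula for $\varphi$ follows.

For $U$ we use induction over the layers, from right to left. Suppose that either
$U(b)=0$, or $m=-U'(b)/U(b)$ satisfies $\Re m\ge0$. This holds for $b=1$. Write
$U=c_-\psi_-+c_+\psi_+$. Then $c_-\ne0$, for otherwise $m=-p_+(b)$. The quotient
$\chi=c_+\psi_+/(c_-\psi_-)$ satisfies
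$$
1+\chi(b)=0\qquad\text{or}\qquad1+\chi(b)=\frac{p_+(b)+p_-(b)}{p_+(b)+m}.
$$
Hence $|\chi(b)|\le C$, and so $|\chi(x)|\le Ce^{-c|k|(b-x)}$. Now
$U=c_-\psi_-(1+\chi)$ and $-U'/U=(p_--p_+\chi)/(1+\chi)$, which give the two
formulas for $U$. In particular $\Re(-U'(a)/U(a))>0$, and the induction continues.
\end{proof}

\section{Inverse problem}\label{s4}

Both proofs begin as in \cite{LHY}, with Titchmarsh's theorem added as in
\cite{JK}. That theorem \cite{T} states that if $v,h\in L^1(0,T)$ and $v*h=0$ in
$(0,T)$, then $v=0$ in $(0,t_1)$ and $h=0$ in $(0,t_2)$ for some $t_1,t_2\ge0$ with
$t_1+t_2\ge T$.

Let $\Lambda$ be a bounded linear functional on $X$ with $\Lambda u=\Lambda\wt u$
in $(0,T)$. As $h\not\equiv0$, the function $\Lambda(S-\wt S)$ vanishes for small
$t>0$. By analyticity it vanishes for all $t>0$. Therefore, for all large real $s$,
\begin{equation}\label{data}
\partial_\nu N(s)=\partial_\nu\wt N(s)\ \text{ on }\Gamma\quad(d\ge2),\qquad
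N(s)|_{x=0}=\wt N(s)|_{x=0}\quad(d=1).
\end{equation}

\subsection{The multi-dimensional case}

We collect all the sheets into one wave equation with values in $L^2(0,1)$. For
potentials that are polynomials in a root of the energy, an analogous reduction to
a finite matrix equation was made in one-dimensional scattering theory by Jaulent
and Jean \cite{JJ}. We then apply the method of Bukhgeim and Klibanov \cite{BK},
with the energy argument of Imanuvilov and Yamamoto \cite{IY}, in the following
form. We write $\Box=\partial_t^2-\Delta$.

\begin{lem}\label{bk}
Let $\mathcal H$ be a separable Hilbert space with norm $|\cdot|$, and let
$\lambda_0>0$. Let $Y\in C^\infty(\overline\Omega\times\R;\mathcal H)$ vanish for
$x\notin K$. Assume that each derivative of $Y$ is $O(e^{\lambda_0|t|})$ and that
$$
|\Box Y|\le C(|Y|+|Y_t|)+Ce^{\lambda_0|t|}\big(|Y(x,0)|+|Y_t(x,0)|\big).
$$
Then $Y(\cdot,0)=Y_t(\cdot,0)=0$.
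\end{lem}

\begin{proof}
Fix $x_*\notin\overline\Omega$ and put $\phi=|x-x_*|^2/2$. For $\tau\ge1$ and
$\xi\in\R$ we have $e^{\tau\phi}(-\Delta-\xi^2)e^{-\tau\phi}=P_1+P_2$, where
$$
P_1=-\Delta-\tau^2|x-x_*|^2-\xi^2,\qquad P_2=2\tau(x-x_*)\cdot\nabla+\tau d .
$$
The operator $P_1$ is symmetric, $P_2$ is skew-symmetric, and
$[P_1,P_2]=-4\tau\Delta+4\tau^3|x-x_*|^2$. Thus, for $\psi\in C_0^\infty(\Omega)$
and with $L^2$-norms,
$$
\|(P_1+P_2)\psi\|^2\ge\|P_1\psi\|^2+4\tau\|\nabla\psi\|^2+c\tau^3\|\psi\|^2 .
$$
Also $\xi^2\|\psi\|^2\le\|\nabla\psi\|^2+\|P_1\psi\|\,\|\psi\|$. Together these give
\begin{equation}\label{carl}
\tau\big(\xi^2\|\psi\|^2+\|\nabla\psi\|^2+\tau^2\|\psi\|^2\big)
\le C\|(P_1+P_2)\psi\|^2 .
\end{equation}

Let $\lambda\ge2\lambda_0$ and $Z=Y/\cosh\lambda t$. Then $Z$ and its derivatives
decay exponentially in $t$, and $Z$ has the same Cauchy data as $Y$ at $t=0$.
Moreover,
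\begin{equation}\label{Z}
|\Box Z|\le C_\lambda(|Z|+|Z_t|)+Ce^{-\lambda|t|/2}\big(|Z(x,0)|+|Z_t(x,0)|\big).
\end{equation}
In this proof $C$ is independent of $\lambda$ and $\tau$, and $C_\lambda$ is
independent of $\tau$. Put
$$
E(t)=\int_\Omega\big(|Z_t|^2+|\nabla Z|^2+\tau^2|Z|^2\big)e^{2\tau\phi}dx,\qquad
J=\int_\R\int_\Omega|\Box Z|^2e^{2\tau\phi}dx\,dt .
$$
Apply \eqref{carl} to the Fourier transform in $t$ of each component of
$e^{\tau\phi}Z$. Plancherel's theorem gives $\tau\int_\R E\,dt\le CJ$. Integration
by parts gives $|E'|\le\int_\Omega|\Box Z|^2e^{2\tau\phi}dx+C\tau E$, and hence
$E(0)\le CJ$. By \eqref{Z},
$$
J\le C_\lambda\int_\R E\,dt+C\lambda^{-1}E(0)
\le\big(C_\lambda\tau^{-1}+C\lambda^{-1}\big)J .
$$
Choosing first $\lambda$ and then $\tau$ large, we obtain $J=0$ and so $E(0)=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmd}]
The two weights have the same $\beta$, since they coincide outside $K$. We use the
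variable $\omega=\beta z/2\in\C$, and $k=e^\omega$.

\emph{Step 1: continuation to all sheets.} Put $w(\cdot,\omega)=(A+V)^{-1}f$. For
large real $\omega$, the function $w-\wt w$ solves $(-\Delta+V)(w-\wt w)=0$ in the
connected set $\Omega\setminus K$. By \eqref{data} it has zero Cauchy data on
$\Gamma$. Unique continuation for elliptic equations shows that it vanishes in
$\Omega\setminus K$.

The family $I+A^{-1}V$ is entire, differs from the identity by compact operators,
and is invertible at some point. By the analytic Fredholm theorem
\cite[Theorem VI.14]{RS}, its inverse is meromorphic in $\C$. Hence $w$ and $\wt w$
are meromorphic, and by \eqref{res} and the identity theorem,
\begin{equation}\label{sheets}
w(\cdot,\omega)=\wt w(\cdot,\omega)\ \text{ in }\Omega\setminus K
\quad\text{whenever }|\Re e^\omega|\ge\lambda_0 .
\end{equation}
We increase $\lambda_0$ below as needed.

\emph{Step 2: the wave equation.} Let $\mathfrak m(x)$ be the image of $\mu'(x)$
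under $\alpha\mapsto2\alpha/\beta$. It is a measure on $[0,1]$, and $V=k^2+Q$ with
$Q(x,\omega)=\int e^{b\omega}\mathfrak m(x,db)$.

Let $\mathcal H=L^2(0,1)$, with elements extended by zero. For $v\in\mathcal H$ the
convolution $\mathfrak m(x)*v$ belongs to $L^2(0,2)$. We cut it into two halves:
$$
(M_0(x)v)(b)=(\mathfrak m(x)*v)(b),\qquad(M_1(x)v)(b)=(\mathfrak m(x)*v)(b+1),
\qquad0<b<1 .
$$
Then $M_0,M_1\in C^\infty(\overline\Omega;\mathcal B(\mathcal H))$. Put
$\ell_\omega v=\int_0^1e^{b\omega}v(b)\,db$. The convolution theorem reads
\begin{equation}\label{inter}
\ell_\omega\big((M_0(x)+kM_1(x))v\big)=Q(x,\omega)\,\ell_\omega v,\qquad k=e^\omega .
\end{equation}
For fixed $k\ne0$, the functionals $\ell_\omega$ with $e^\omega=k$ separate the
points of $\mathcal H$. Indeed, if $\omega_0$ is one logarithm of $k$, they give
the Fourier coefficients of $e^{b\omega_0}v(b)$.

For $v\in\mathcal H$, let $y$ be the $\mathcal H$-valued solution of
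\begin{equation}\label{wave}
\Box y+M_1y_t+M_0y=0\ \text{ in }\Omega\times\R,\qquad y|_{\partial\Omega}=0,\qquad
y|_{t=0}=0,\quad y_t|_{t=0}=f(x)v .
\end{equation}
On $H_0^1(\Omega;\mathcal H)\times L^2(\Omega;\mathcal H)$, the generator of
\eqref{wave} is a bounded perturbation of a skew-adjoint operator. It therefore
generates a group with norm at most $Ce^{\lambda_0|t|}$. The data are smooth and
compactly supported, so they lie in the domain of every power of the generator.
This bounds all time derivatives of $y$ in $H^1$. Elliptic regularity and the
Sobolev embedding then show that $y$ is smooth, and that each of its derivatives is
bounded by a constant times $e^{\lambda_0|t|}|v|$.

We write $y(x,t)=R(x,t)v$. Then $R(x,t)$ is an operator on $\mathcal H$, and
\begin{equation}\label{R}
\begin{gathered}
\|\partial_t^nR(x,t)\|\le C_ne^{\lambda_0|t|},\\
R(x,0)=0,\qquad R_t(x,0)=f(x)I,\qquad R_{tt}(x,0)=-f(x)M_1(x).
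\end{gathered}
\end{equation}
Define
$$
\wh R(x,k)=\int_0^\infty e^{-kt}R\,dt\quad(\Re k>\lambda_0),\qquad
\wh R(x,k)=-\int_{-\infty}^0e^{-kt}R\,dt\quad(\Re k<-\lambda_0).
$$
In both cases $(A+k^2+M_0+kM_1)\wh Rv=fv$. Apply $\ell_\omega$ and use
\eqref{inter} and \eqref{res}. We find
\begin{equation}\label{link}
\ell_\omega\big(\wh R(x,k)v\big)=w(x,\omega)\,\ell_\omega v
\qquad\text{for }e^\omega=k,\ |\Re k|>\lambda_0 .
\end{equation}
The same holds for $\wt R$ and $\wt w$.

\emph{Step 3: the difference.} Fix $v=1\in\mathcal H$. Put $W=(R-\wt R)v$ and
$d_j(x)=(\wt M_j(x)-M_j(x))v$ for $j=0,1$. By \eqref{sheets} and \eqref{link}, both
Laplace transforms of $W(x,\cdot)$ vanish when $x\notin K$. Thus $W=0$ in
$(\Omega\setminus K)\times\R$. We claim that
\begin{equation}\label{W}
\begin{aligned}
\Box W+M_1W_t+M_0W&=(\wt M_0-M_0)\wt Rv+(\wt M_1-M_1)\wt R_tv\\
&=\wt R\,d_0+\wt R_t\,d_1 .
\end{aligned}
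\end{equation}
The first equality is the difference of the two equations \eqref{wave}. For the
second, fix $x$, take either Laplace transform and apply $\ell_\omega$. By
\eqref{inter} and \eqref{link}, both expressions become
$(\wt Q-Q)\,\wt w\,\ell_\omega v$. Hence they are equal.

Let $Y=W_{tt}$. Since $W=W_t=0$ at $t=0$, \eqref{R} and \eqref{W} give
$$
Y(x,0)=fd_1,\qquad Y_t(x,0)=fd_0-f(M_1+\wt M_1)d_1 .
$$
We have $|f|\ge c$ on $K$, and $d_0=d_1=0$ outside $K$. Therefore
$|d_0|+|d_1|\le C(|Y(x,0)|+|Y_t(x,0)|)$ in $\Omega$. Differentiating \eqref{W}
twice in $t$, we see that $Y$ satisfies the assumptions of Lemma \ref{bk}. Hence
$d_0=d_1=0$.

By \eqref{inter}, $(\wt Q-Q)\ell_\omega v=0$ for all $\omega$. As
$\ell_\omega v\not\equiv0$, we obtain $Q=\wt Q$. A finite measure is determined by
its Fourier transform, so $\mu=\wt\mu$.
\end{proof}

\subsection{The one-dimensional case}

We use the cross product of fundamental solutions that is standard in proofs of the
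Borg--Marchenko theorem (e.g., Bennewitz \cite{B}). Those proofs show that it is
bounded, because the phases of the two equations differ by a bounded amount. Here
the difference of the phases may grow almost as fast as $|k|$. We remove it by an
iteration based on the next lemma.

\begin{lem}\label{split}
Let $L\ge3$. Let $g$ be entire in $z$ and bounded on $\C\setminus D_L$. Let $G$ be
holomorphic near $\overline{D_L}$, with $|G|\le C_0(\Re\omega)^{-\gamma}$ there. If
$|g-G|\le E$ on $\partial D_L$, then
$$
|G|\le C\big(LE+e^{-2L}\big)\quad\text{for }\Re\omega\ge L+1,
$$
where $C$ depends only on $C_0$, $\beta$ and $\gamma$.
\end{lem}

\begin{proof}
Let $z\in D_L$. Closing the contour to the left, we see that
$\int_{\partial D_L}g(\zeta)(\zeta-z)^{-2}d\zeta=0$. Closing it to the right, we
obtain
$$
G'(z)=\frac1{2\pi i}\int_{\partial D_L}\frac{G(\zeta)-g(\zeta)}{(\zeta-z)^2}\,d\zeta .
$$
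By Lemma \ref{symbol} (i), $|\zeta-z|\ge c|\omega(\zeta)-\omega(z)|$, and
$|d\zeta|$ is comparable to $|d\omega|$. Hence $|dG/d\omega|\le CE/(\Re\omega-L)$.
We integrate from $\omega$ to $\omega+e^{2L/\gamma}$, where $|G|\le C_0e^{-2L}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
The solution of \eqref{E1} is $N=-U/U'(0)$. By \eqref{data}, the entire function
$U\wt U'-U'\wt U$ at $x=0$ vanishes for large real $z$, hence for all $z$. For real
$z\to+\infty$, Lemma \ref{wkb} gives
$$
\big(U'(0)/U(0)\big)^2=\rho(0)z^{-\sigma}e^{\beta z}(1+o(1)).
$$
Thus $\beta=\wt\beta$ and $\sigma=\wt\sigma$, and both weights have the same
variable $\omega$. We take common exponents $\gamma$ and $\eta$ in \eqref{r}.

Let $a$ be the largest number such that $\mu=\wt\mu$ a.e.\ in $(0,a)$, and suppose
that $a<1$. The Wronskian is constant on $[0,a]$, so
\begin{equation}\label{wr}
U(a,z)\wt U'(a,z)=U'(a,z)\wt U(a,z),\qquad z\in\C .
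\end{equation}
After refining the partitions, some $[a,b]$ is a layer for both weights. For $x>a$
close to $a$, define $y=y(x)$ by
$$
\int_a^x\sqrt\rho\,dt=\int_a^y\sqrt{\wt\rho}\,dt .
$$
Then $0<y-a\le C(x-a)$, and we may assume $x,y\le(a+b)/2$. Put
$$
g(z)=\varphi(x,z)\wt\vartheta(y,z)-\vartheta(x,z)\wt\varphi(y,z).
$$
This function is entire. By Gronwall's inequality and Lemma \ref{symbol}, it is
bounded outside each $D_L$, and $|g|\le e^{C|k|}$ in $D_2$. These bounds are uniform
in $x$. We shall prove that $g\equiv0$ when $x-a$ is small.

\emph{Step 1: asymptotics of $g$.} Fix a large integer $n_0\ge3$, independent of
$x$. For $\Re\omega\ge n_0$ put
$$
F(\omega)=\int_a^x\sqrt{r(t,\omega)}\,dt-\int_a^y\sqrt{\wt r(t,\omega)}\,dt,\qquad
B(\omega)=r(x,\omega)^{1/4}\,\wt r(y,\omega)^{1/4}.
$$
Both functions are holomorphic. By \eqref{r} and the choice of $y$,
\begin{equation}\label{F}
|F(\omega)|\le C(x-a)(\Re\omega)^{-\gamma},\qquad c\le|B(\omega)|\le C .
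\end{equation}

Let $\omega$ be regular. By \eqref{wr}, the number $m=-U'(a)/U(a)$ is the same for
both weights. Since $U/U(a)=\vartheta-m\varphi$, we have
$$
g=\varphi(x)\frac{\wt U(y)}{\wt U(a)}-\frac{U(x)}{U(a)}\wt\varphi(y).
$$
Lemma \ref{wkb} first gives $\kappa(a)/\wt\kappa(a)=1+O(|k|^{-\ve})$. We then
insert its other two formulas, noting that $\Theta(x)-\wt\Theta(y)=k_+F$ and
$\kappa(x)^{1/2}\wt\kappa(y)^{1/2}=k_+B$. The two terms containing
$e^{-\Theta(x)-\wt\Theta(y)}$ cancel up to the error, and we obtain
$$
g=\frac{\sinh(k_+F)+O\big(|k|^{-\ve}e^{|kF|}\big)}{k_+B}.
$$
The main term does not depend on the sign of $k_+$. Therefore the holomorphic
function
$$
\mathcal R(\omega)=e^{(1+\ve)\omega}\Big(g-\frac{\sinh(kF)}{kB}\Big)
$$
satisfies $|\mathcal R|\le Ce^{|kF|}$ on the half-lines $\Re\omega\ge n_0$,
$\Im\omega\in\frac\pi4+\frac\pi2\mathbb Z$. It is bounded by $C$ on the line
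$\Re\omega=n_0$, and by $e^{C|k|}$ to the right of that line.

We claim that, for $0\le e_0\le1$,
\begin{equation}\label{PL}
|kF|\le e+e_0|k|\ \text{ for }\Re\omega\ge n_0
\quad\Longrightarrow\quad
|\mathcal R|\le Ce^{2e_0|k|}\ \text{ for }\Re\omega\ge n_0,
\end{equation}
with $C$ independent of $e_0$ and $x$. Consider the half-strip $\Re\omega\ge n_0$,
$|\Im\omega-j\pi/2|\le\pi/4$, where $j\in\mathbb Z$. In it,
$\Re e^{\omega-ij\pi/2}\ge|k|/\sqrt2$. Hence
$\mathcal R\exp(-2e_0e^{\omega-ij\pi/2})$ is bounded by $C$ on its boundary. This
function grows at most like $\exp(Ce^{\Re\omega})$, and the width of the half-strip
is less than $\pi$. By the Phragm\'en--Lindel\"of theorem it is bounded by $C$
inside, which proves \eqref{PL}.

\emph{Step 2: iteration.} For integers $n\ge n_0$, consider the statement
\begin{equation}\label{Hn}
\sup_{\Re\omega\ge j}|F(\omega)|\le e^{-(1+\ve/2)j}\qquad\text{for }j=n_0,\dots,n .
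\end{equation}
Assume \eqref{Hn}. Then $|kF|\le e$ for $n_0\le\Re\omega\le n$, and
$|kF|\le e^{-n}|k|$ for $\Re\omega\ge n$. By \eqref{PL} with $e_0=e^{-n}$, we have
$|\mathcal R|\le C$ on the whole line $\Re\omega=n$. On this line
$|kF|\le e^{-\ve n/2}\le1$, and so $|\sinh(kF)-kF|\le e^{-3\ve n/2}$. Consequently
$$
|g-F/B|\le Ce^{-(1+\ve)n}\quad\text{on }\partial D_n .
$$
By \eqref{F}, Lemma \ref{split} applies to $G=F/B$. Since $\ve\le1$, it gives
$$
\sup_{\Re\omega\ge n+1}|F|\le C_*\,n\,e^{-(1+\ve)n},
$$
where $C_*$ is independent of $n$ and $x$.

Choose $n_1\ge n_0$ so that the right-hand side is at most $e^{-(1+\ve/2)(n+1)}$
for all $n\ge n_1$. By \eqref{F}, statement \eqref{Hn} holds for $n=n_1$ once $x-a$
is sufficiently small. By induction it then holds for all $n$. Hence $|kF|\le e$
for $\Re\omega\ge n_0$, and \eqref{PL} with $e_0=0$ yields $|g|\le C/|k|$ in
$D_{n_0}$. As $g$ is also bounded outside $D_{n_0}$, Liouville's theorem gives
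$g\equiv0$.

\emph{Step 3: conclusion.} For $\Re z\le0$ the symbols are uniformly bounded. Hence
$\vartheta$ and $\wt\vartheta$ are within $\frac12$ of $1$ near $a$, uniformly in
such $z$. For all $x>a$ close to $a$ we have proved
\begin{equation}\label{quot}
\frac{\varphi(x,z)}{\vartheta(x,z)}=\frac{\wt\varphi(y(x),z)}{\wt\vartheta(y(x),z)},
\qquad\Re z\le0 .
\end{equation}

If $\rho=\wt\rho$, then $y(x)=x$ by definition. If
$\mu(\cdot,\{0\})=\wt\mu(\cdot,\{0\})$, let $z\to-\infty$, that is, $s\to0$. Both
equations tend to $\psi''=\mu(x,\{0\})\psi$. For this equation $\varphi/\vartheta$
has the derivative $\vartheta^{-2}>0$, so \eqref{quot} again gives $y(x)=x$.

Differentiating \eqref{quot} in $x$, we now get $\vartheta^2=\wt\vartheta^2$, and
thus $\vartheta=\wt\vartheta$. Therefore $V(\cdot,z)=\wt V(\cdot,z)$ a.e.\ in a
right neighborhood of $a$ that does not depend on $z$. Let $z$ run through a
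countable dense subset of $i\R$. Then the Fourier transforms of $\mu(x)$ and
$\wt\mu(x)$ agree for almost all $x$ in that neighborhood. This contradicts the
choice of $a$. Hence $a=1$, and the theorem is proved.
\end{proof}

\section{Concluding remarks}\label{s5}

We have shown that one measurement determines a distribution of orders that varies
in space. Analyticity in time gives the Laplace transform of the data, and its
continuation around $s=0$ supplies the missing variable. For $d\ge2$ the sheets
combine into a vector-valued wave equation. For $d=1$ they are controlled together
by a Phragm\'en--Lindel\"of iteration.

Some questions are not settled here. For $d\ge2$, orders between $\beta/2$ and
$\beta$ would add a second-order time derivative to the perturbation in
\eqref{wave}, and our proof does not cover them. We do not know whether Theorem
\ref{thmd} remains true in that range, or without knowledge of the medium near the
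boundary. Finally, both proofs use analytic continuation and give no stability
estimate.

\end{document}
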